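\documentclass[a4paper,10pt]{article}
\usepackage[scale=0.73]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\kl}[1]{\underline{H}_{#1}}
\newcommand{\pcan}[1]{{}^{p}\underline{H}_{#1}}
\newcommand{\pre}[1]{{}^{p}#1}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On James's Conjecture in Logarithmic Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
James conjectured that for $n<p^2$ the decomposition matrix of the symmetric group $S_n$ in characteristic $p$ is that of its Hecke algebra at a complex $p$-th root of unity. Williamson's counterexamples have $n$ of order $p(\log p)^2$. We prove that for every prime $p>200$ the two matrices differ as soon as $n\geqslant 250\,p\log_2(4p)$, and that they differ for partitions whose parts are at most $31p$. This is deduced from a statement about the $p$-canonical basis: for every prime $p$ it differs from the Kazhdan--Lusztig basis in rank $O(\log p)$, inside a cell whose shape has at most $32$ rows.
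\end{abstract}

\tableofcontents

\section{Introduction}

Let $(W,S)$ be a crystallographic Coxeter system with Hecke algebra $\mathcal H$. The $p$-canonical basis of $\mathcal H$ (see \cite{JW}) plays the role in modular representation theory that the Kazhdan--Lusztig basis plays in characteristic $0$. Its cells, the $p$-cells, were studied by Jensen \cite{Je}. Jensen and Patimo \cite{JP} proved that they are compatible with induction from a finite standard parabolic subgroup $W_I$. For instance, the trivial cell of $W_I$ induces to the set ${}^IW$ of minimal coset representatives, and the associated module is the antispherical module.

For affine symmetric groups, the $p$-canonical basis of the antispherical module computes decomposition numbers of symmetric groups \cite{RW}. Write $d_{\lambda\mu}=[S^\lambda:D^\mu]$ for these numbers in characteristic $p$. Write $d^0_{\lambda\mu}$ for their analogues for the Hecke algebra of $S_n$ over $\C$ at a primitive $p$-th root of unity. The latter are known by Ariki's theorem \cite{Ar}. James \cite{Ja90} conjectured that $d_{\lambda\mu}=d^0_{\lambda\mu}$ if $n<p^2$, and the block version of his conjecture predicts the same in all blocks of weight $r<p$.

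Williamson \cite{Wi1} disproved this. He found primes $p$, exponentially large in $N$, for which the two bases differ for $S_N$. He then transported these examples to a block of weight $\binom N2$. The resulting primes have size $\exp(c\sqrt r)$ in weight $r$. The main result of this paper is that the conjecture fails for primes of size $\exp(cr)$, and that it does so for every large prime.

\begin{thm*}[Failure in logarithmic weight]
Let $p>200$ be a prime with $k$ binary digits. There are an integer $r\leqslant 248k+32$ and partitions $\lambda,\mu$ of $pr$ such that
\[ d_{\lambda\mu}>d^0_{\lambda\mu}. \]
Both partitions have empty $p$-core, at most $16k+2$ parts, and largest part at most $31p$. Moreover, the matrices $(d_{\lambda\mu})$ and $(d^0_{\lambda\mu})$ for $S_n$ differ for every $n\geqslant p(248k+63)$.
\end{thm*}

In particular, James's conjecture is false for every prime $p>3039$.

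The quadratic loss in Williamson's argument comes from the transport, which places $N$ beads in $N$ different rows of an abacus. To avoid it, one needs examples that fit into boundedly many rows. Equivalently, they must survive in an antispherical module for a parabolic subgroup with boundedly many factors. We construct such examples, and they can even be placed inside a single cell.

\begin{thm*}[Torsion in cells with boundedly many rows]
For every prime $p$ there are $n=O(\log p)$ and $y<w$ in $S_n$ such that $\kl y$ occurs in $\pcan w$. The elements $y$ and $w$ lie in the same right cell, and the shape of this cell has at most $32$ rows.
\end{thm*}

Lanini and McNamara \cite{LM} obtained examples within a cell for infinitely many $p$, with $n=O((\log p)^2)$ and no bound on the shape. Baine and Tubbenhauer \cite{BT} propagate known torsion to larger rank by pattern embeddings. Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV} show that Kazhdan--Lusztig $\mu$-coefficients grow exponentially already for parabolic subgroups with three factors, which is a statement in characteristic $0$. Speyer \cite{Sp} has found a small explicit counterexample to the Hecke algebra version of James's conjecture.

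Our method starts from the idea of \cite{Wi2}: when a fibre of a Bott--Samelson map is smooth, the intersection form is given by an Euler class. We describe a large supply of smooth fibres, indexed by wiring diagrams in which bundles of wires may cross or be tangent. They generalize the Kashiwara--Saito singularity \cite{KS}. We then build a diagram whose Euler number is $p$, using one gadget of bounded size for each binary digit. The crucial point is how the gadgets are joined. In Williamson's words, unboundedly many wires cross pairwise. In our diagram, information is passed on by tangencies between even and odd gadgets, and the wires fall into $32$ classes without internal crossings.

We do not know whether the order $\log p$ is optimal, and we have not optimized the constants. In particular, we do not improve on the smallest individual counterexample of \cite{Wi1}.

\subsection{Structure of the Paper}

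\begin{description}
\item[Section \ref{secBack}] We collect the known results that we use on the $p$-canonical basis, on intersection forms and on decomposition numbers.
\item[Section \ref{secMain}] We introduce tangency diagrams and compute their intersection forms. We then construct the diagram attached to $p$, prove the two theorems, and end with an example.
\end{description}

\section{Background}\label{secBack}

\subsection{The $p$-Canonical Basis and Parabolic Subgroups}

Throughout, $W$ is a finite or affine symmetric group. We use the normalizations of \cite{JP}. Thus $\{H_w\}$, $\{\kl w\}$ and $\{\pcan w\}$ are the standard, Kazhdan--Lusztig and $p$-canonical bases of $\mathcal H$, and $\pcan w$ is the character of the indecomposable parity complex $\mathcal E(w)$ with coefficients in characteristic $p$. Write
\[ \kl w=\sum_y h_{y,w}H_y,\qquad \pcan w=\sum_y \pre h_{y,w}H_y=\sum_y\pre m_{y,w}\kl y. \]
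Permutations are written in one-line notation, so multiplying on the right by $s_i$ exchanges the entries in positions $i$ and $i+1$. The following is part of \cite[Proposition 4.2]{JW}.

\begin{prop}\label{propBasic}
We have $\pre m_{w,w}=1$ and $\pre m_{y,w}\in\Z_{\geqslant0}[v,v^{-1}]$. If $\pre m_{y,w}\ne0$, then $y\leqslant w$ and every left descent of $w$ is a left descent of $y$. In particular, if $\pre m_{y,w}\neq0$ and $y\in{}^IW$, then $w\in{}^IW$.
\end{prop}

\begin{lem}\label{lemCoset}
Let $W_J$ be a finite standard parabolic subgroup and let $u$ be minimal in $uW_J$. Then $\pre m_{uy,uw}=\pre m_{y,w}$ for all $y,w\in W_J$.
\end{lem}
\begin{proof}
By \cite[Corollary 3.10]{Je} (see also \cite[\S2.3]{JP}) we have $\pre h_{uz,uw}=\pre h_{z,w}$ and $h_{uz,uw}=h_{z,w}$ for $z,w\in W_J$. The projection to minimal coset representatives preserves the Bruhat order, so every element between $uz$ and $uw$ lies in $uW_J$. Hence
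\[ \pre h_{z,w}=\sum_{y\in W_J}h_{z,y}\,\pre m_{uy,uw}. \]
The matrix $(h_{z,y})$ is unitriangular, and the claim follows.
\end{proof}

\subsection{Intersection Forms}\label{secForms}

Let $G=GL_N(\C)$. Let $B$ be the subgroup of upper triangular matrices, and let $U$ and $U^-$ be the upper and lower unitriangular subgroups. Given standard parabolic subgroups $P_1,\dots,P_l$, consider the multiplication map
\[ \pi\colon \widetilde X=P_1\times_B\dots\times_BP_l/B\longrightarrow G/B. \]
Let $w_i$ be the longest element in the Weyl group of $P_i$. For any field $\Bbbk$, the complex $\pi_*\underline\Bbbk[\dim\widetilde X]$ is a parity complex with character $\kl{w_1}\cdots\kl{w_l}$.

The fibres of $\pi$ are connected. Indeed, $\pi$ is a composite of proper surjections induced by maps $P\times_BY\to PY$, where $Y$ is a Schubert variety. A fibre of such a map is a closed subset of $P/B$ stable under a Borel subgroup of the Levi quotient of $P$, and is therefore connected.

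For $x\in S_N$ let $S_x=(U^-\cap xU^-x^{-1})xB/B$ be the standard slice to the Bruhat cell of $x$. By $B$-equivariance, $\pi^{-1}(S_x)$ is smooth. We will use the following result from \cite[\S3]{JMW} (see also \cite[\S3]{Wi2}).

\begin{thm}\label{thmForm}
Let $F=\pi^{-1}(xB)$. The total multiplicity of the shifts of $\mathcal E(x)$ in $\pi_*\underline\Bbbk$ is the rank of the natural map
\[ H^*_F(\pi^{-1}(S_x);\Bbbk)\longrightarrow H^*(F;\Bbbk). \]
If $F$ is smooth, the Thom isomorphism identifies this map with multiplication by the Euler class of the normal bundle of $F$ in $\pi^{-1}(S_x)$.
\end{thm}

\subsection{Decomposition Numbers}\label{secDec}

Let $p>N\geqslant3$. We identify a weight $\lambda\in\Z^N$ of $GL_N$ with the vector $\beta=\lambda+\rho$, where $\rho=(N-1,\dots,1,0)$. The affine Weyl group $W_a$ acts on these vectors. It is generated by the reflections in the hyperplanes $\beta_a-\beta_b\in p\Z$. Let $W_f\subset W_a$ be the finite Weyl group, and let ${}^fW$ be the set of minimal representatives for $W_f\backslash W_a$. If $\beta_0$ lies in the interior of the fundamental alcove, then $w\beta_0$ is strictly decreasing if and only if $w\in{}^fW$.

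In the antispherical module $\mathrm{sgn}\otimes_{\mathcal H_f}\mathcal H$ we have $1\otimes\kl y=0$ for $y\notin{}^fW$. For $w\in{}^fW$ write
\[ 1\otimes\kl w=\sum_{x\in{}^fW}n_{x,w}\,(1\otimes H_x),\qquad 1\otimes\pcan w=\sum_{x\in{}^fW}\pre n_{x,w}\,(1\otimes H_x). \]
The polynomials $n_{x,w}$ have non-negative coefficients.

\begin{thm}\label{thmDec}
Let $\lambda,\mu$ be partitions of $n$ with at most $N$ parts. Suppose that $\lambda+\rho=x\beta_0$ and $\mu+\rho=w\beta_0$, with $\beta_0$ as above. Then
\[ d_{\lambda\mu}=\pre n_{x,w}(1)\qquad\text{and}\qquad d^0_{\lambda\mu}=n_{x,w}(1). \]
\end{thm}

Note that $\mu$ is $p$-regular, as $N<p$. The first equality combines the formula $d_{\lambda\mu}=(T(\mu):\nabla(\lambda))$ of \cite{Er} with the tilting character formula of \cite{RW}. The second follows from \cite{Ar} and \cite{GW}.

\begin{cor}\label{corDec}
If in addition $x\neq w$ and $\pre m_{x,w}\neq0$, then $d_{\lambda\mu}>d^0_{\lambda\mu}$.
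\end{cor}
\begin{proof}
We have $\pre n_{x,w}=\sum_{y\in{}^fW}n_{x,y}\,\pre m_{y,w}$. All terms are non-negative at $v=1$. The terms $y=w$ and $y=x$ contribute $n_{x,w}(1)$ and $\pre m_{x,w}(1)>0$.
\end{proof}

We will also use the row removal theorem of \cite{Ja81}, whose analogue for Hecke algebras is in \cite[\S4.2]{Do}. It states that $d_{\lambda\mu}$ and $d^0_{\lambda\mu}$ do not change if the same first row is added to $\lambda$ and $\mu$, provided that the results are partitions and the second one is $p$-regular.

\section{Torsion in Antispherical Modules}\label{secMain}

\subsection{Tangency Diagrams}

We refer to the elements of $\{1,\dots,N\}$ as \emph{wires}.

\begin{defn}
A \emph{tangency diagram} consists of a partition of the wires into \emph{bundles}, an initial ordering of the bundles from left to right, and a finite sequence of \emph{moves}. Each move involves two bundles that are adjacent in the current ordering. It is either a \emph{crossing}, which exchanges them, or a \emph{tangency}, which leaves the ordering unchanged. We require:
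\begin{itemize}
\item[(T1)] no pair of bundles is involved in more than one move;
\item[(T2)] in each move, every wire of the left bundle is smaller than every wire of the right bundle.
\end{itemize}
The \emph{final permutation} $x\in S_N$ lists the bundles in their final ordering, each in decreasing order.
\end{defn}

For a bundle $X$, let $V_X\subset\C^N$ be the span of the basis vectors $e_a$ with $a\in X$. Put $F=\prod_X\Fl(V_X)$, a product of full flag varieties. Let $\mathcal L_X\subset V_X$ be the tautological line on $F$, and let $\mathcal Q_X$ be the quotient of $V_X$ by the tautological hyperplane. The \emph{Euler class} of the diagram is
\begin{equation}\label{eqEuler}
e=\prod_{(X,Y)}\bigl(c_1(\mathcal Q_X)-c_1(\mathcal L_Y)\bigr)\in H^*(F;\Z),
\end{equation}
where the product runs over the tangencies, with $X$ on the left and $Y$ on the right.

\begin{prop}\label{propGeom}
Suppose that multiplication by $e$ has smaller rank on $H^*(F;\mathbb F_p)$ than on $H^*(F;\Q)$. Then $\pre m_{x,w}\neq0$ for some $w>x$.
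\end{prop}
\begin{proof}
\emph{Step 1: a word.} Let $d\in S_N$ list the bundles in their initial ordering, each in increasing order. Choose a reduced word $t_1\cdots t_m$ for $d$, and extend it to a word $t_1\cdots t_l$ by going through the moves. For a crossing, append a reduced word for the permutation of positions that exchanges the two bundles and preserves the order within each. For a tangency, append the simple reflection at the boundary between the two bundles. The letters of this last kind are called \emph{tangency letters}. All other letters, including $t_1,\dots,t_m$, are called \emph{crossing letters}.

Let $w_j$ be the product of the crossing letters among $t_1,\dots,t_j$, so that $w_m=d$. If $t_j=s_i$, we say that the wires $w_{j-1}(i)$ and $w_{j-1}(i+1)$ \emph{meet} at $t_j$. Wires in the same bundle never meet. If two bundles contain a pair of wires inverted by $d$, then by (T1) and (T2) no move involves these two bundles. Together with (T1), this shows that two wires meet at most once. In particular, $\ell(w_l)$ is the number of crossing letters.

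Let $P$ and $Q$ be the standard parabolic subgroups whose diagonal blocks have the sizes of the bundles, in the initial and in the final ordering respectively. Then $w_l$ and $x$ are the minimal and maximal permutations in the coset $xQ$. Consider
\[ \pi_0\colon\widetilde X_0=P_{t_1}\times_B\dots\times_BP_{t_m}\times_BP\times_BP_{t_{m+1}}\times_B\dots\times_BP_{t_l}/B\longrightarrow G/Q. \]
Its base change to $G/B$ is the map $\pi$ of \S\ref{secForms} with one further factor $Q$. Since $x$ is maximal, $S_x$ maps isomorphically onto a slice $S\subset G/Q$ through $xQ$. Therefore $\pi^{-1}(S_x)\cong\pi_0^{-1}(S)$, and $\pi^{-1}(xB)\cong\pi_0^{-1}(xQ)$.

\emph{Step 2: the fibre is $F$.} Let $L=\prod_XGL(V_X)$, so that $F=L/(L\cap B)$ and $d^{-1}Ld\subset P$. For $t_j=s_i$ and $z\in\C$ put
\[ p_j(z)=\begin{cases}(1+zE_{i,i+1})s_i&\text{if $t_j$ is a crossing letter,}\\ 1+zE_{i+1,i}&\text{if $t_j$ is a tangency letter.}\end{cases} \]
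For $g\in L$ and $\mathbf z\in\C^l$ define
\[ \phi(g,\mathbf z)=[\,p_1(z_1),\dots,p_m(z_m),\,d^{-1}gd,\,p_{m+1}(z_{m+1}),\dots,p_l(z_l)\,]\in\widetilde X_0. \]
View a point of $\widetilde X_0$ as a sequence of flags. The point $\phi(g,0)$ consists of the flags $w_jB$ for $j\leqslant m$, followed by the flags $gw_jB$ for $j\geqslant m$. Each $w_j$ lists the wires of every bundle in increasing order, so $L\cap B$ fixes $w_jB$. Hence $g\mapsto\phi(g,0)$ defines an embedding of $F$ in $\pi_0^{-1}(xQ)$. For fixed $g$, the vectors $\partial\phi/\partial z_j$ at $\mathbf z=0$ give a basis of the normal space to $F$ in $\widetilde X_0$.

We compute their images in
\[ T_{xQ}(G/Q)=\bigoplus\Hom(V_X,V_Y), \]
where the sum is over all pairs with $X$ to the left of $Y$ in the final ordering. Suppose that the wires $a<b$ meet at $t_j$. The image of $\partial\phi/\partial z_j$ is
\begin{itemize}
\item $E_{ab}$ if $j\leqslant m$;
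\item $gE_{ab}g^{-1}$ if $j>m$ and $t_j$ is a crossing letter;
\item $gE_{ba}g^{-1}$ if $t_j$ is a tangency letter.
\end{itemize}
In the first two cases $b$ ends to the left of $a$, and in the third case it ends to the right. So in all cases the image lies in one of the displayed summands.

By Step 1, no summand receives vectors both from a letter with $j\leqslant m$ and from a letter with $j>m$. Conjugation by $g$ is an automorphism of each summand, and different letters give different matrix units. The images are therefore linearly independent. Thus the differential of $\pi_0$ is injective on the normal bundle of $F$, and $F$ is open in $\pi_0^{-1}(xQ)$. It is also closed, and the fibre is connected. We conclude that $\pi_0^{-1}(xQ)=F$.

\emph{Step 3: the normal bundle.} Let $D\subset\widetilde X_0$ be the locus where the flag does not change at any tangency letter. It is a transversal intersection of smooth $B$-stable divisors, one for each tangency, and it contains $F$. The normal bundle of the divisor for a letter $s_i$ is $\Hom(\mathcal F_i/\mathcal F_{i-1},\mathcal F_{i+1}/\mathcal F_i)$, where $\mathcal F_\bullet$ is the flag at that step. For the tangency $(X,Y)$, its restriction to $F$ is $\Hom(\mathcal Q_X,\mathcal L_Y)$.

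There is a subgroup $U'\subset U$ of dimension $\ell(w_l)$ such that the action identifies $U'\times S$ with an open subset of $G/Q$. Its preimage in $\widetilde X_0$ is $U'\times\pi_0^{-1}(S)$. The subvariety $U'\times F$ lies in $D$, and
\[ \dim(U'\times F)=\ell(w_l)+\dim F=\dim D. \]
So $U'\times F$ is open in $D$. It follows that the normal bundle of $F$ in $\pi_0^{-1}(S)$ is
\[ N_{D/\widetilde X_0}|_F=\bigoplus_{(X,Y)}\Hom(\mathcal Q_X,\mathcal L_Y). \]
Its Euler class is $\pm e$.

\emph{Step 4: conclusion.} The character of $\pi_*\underline\Bbbk[\dim\widetilde X]$ does not depend on $\Bbbk$. Write it as $\sum_wa_w\kl w=\sum_w\pre a_w\,\pcan w$. Theorem \ref{thmForm} and the hypothesis give $\pre a_x(1)<a_x(1)$. Since $a_x=\sum_w\pre m_{x,w}\,\pre a_w$, we have $\pre m_{x,w}\neq0$ for some $w\neq x$.
\end{proof}

\subsection{A Diagram with Boundedly Many Colours}

Suppose that the wires are given \emph{colours} $\gamma_1\leqslant\dots\leqslant\gamma_N$ in $\Z_{\geqslant0}$, and let
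\[ I=\{s_i\mid\gamma_i=\gamma_{i+1}\}. \]
A permutation lies in ${}^IW$ if and only if it lists the wires of each colour in increasing order.

\begin{thm}\label{thmColour}
Let $p$ be a prime with $k$ binary digits. There are $N\leqslant16k+2$ and colours $0\leqslant\gamma_1\leqslant\dots\leqslant\gamma_N\leqslant31$ with $\sum_a\gamma_a\leqslant248k+32$ such that $\pre m_{x,w}\neq0$ for some $x<w$ in ${}^IW$.
\end{thm}

Write $p=\sum_{t=1}^k\varepsilon_t2^{k-t}$ with $\varepsilon_t\in\{0,1\}$. We construct a tangency diagram from $k+2$ pieces, which we call \emph{gadgets}.

\medskip\noindent\textbf{The gadgets.}
For $1\leqslant t\leqslant k$, gadget $t$ has seven bundles, in the initial order
\[ Z,\ Y,\ Y',\ X,\ X',\ X'',\ C. \]
The bundle $C$ has $3+\varepsilon_t$ wires, and each of the others has two. The moves within the gadget are:
\begin{enumerate}
\item the tangencies $(Y,Y')$, $(X,X')$ and $(X'',C)$;
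\item the crossing of $X'$ and $X''$, followed by the tangencies $(X,X'')$ and $(X',C)$;
\item the crossings of $Y'$ with $X$, $X''$ and $X'$, followed by the tangency $(Y',C)$ if $\varepsilon_t=1$;
\item the crossings of $Z$ with $Y$, $X$, $X''$, $X'$ and $Y'$, followed by the tangency $(Z,C)$.
\end{enumerate}
No pair of bundles occurs twice. The resulting order is
\begin{equation}\label{eqOrder}
Y,\ X,\ X'',\ X',\ Y',\ Z,\ C.
\end{equation}
We add a subscript $t$ to indicate the gadget. Gadget $0$ consists of a single bundle $Z_0$ with one wire, and gadget $k+1$ of a single bundle $X_{k+1}$ with one wire. Altogether there are $N\leqslant16k+2$ wires.

\medskip\noindent\textbf{The diagram.}
In the initial ordering, the odd gadgets come first, by increasing index. They are followed by the even gadgets, by increasing index. We begin by performing the moves within each gadget.

Next, consider the following pairs of bundles, each consisting of one odd and one even bundle:
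\begin{equation}\label{eqPairs}
\{Z_0,X_1\},\ \{Y_1',Y_2\},\ \{Z_1,X_2\},\ \dots,\ \{Y_{k-1}',Y_k\},\ \{Z_{k-1},X_k\},\ \{Z_k,X_{k+1}\}.
\end{equation}
By \eqref{eqOrder}, the odd members of these pairs appear from left to right in the order listed, and so do the even members. Hence there is a shuffle of the odd bundles with the even bundles in which each pair \eqref{eqPairs} is adjacent, with its odd member on the left. We reach this shuffle by crossings in which an odd bundle moves to the right past an even bundle. No two bundles cross twice, and the members of a pair \eqref{eqPairs} do not cross. Finally, we perform a tangency for each pair \eqref{eqPairs}. Condition (T1) holds by construction.

\medskip\noindent\textbf{The colours.}
List the wires of each gadget bundle by bundle, in the initial order. Give the $j$-th wire the colour $j-1$ if the gadget is odd, and $15+j$ if it is even. Now number all wires $1,\dots,N$, first by colour and then by the index of their gadget.

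In every move, all colours in the left bundle are smaller than all colours in the right bundle. This gives (T2). It also shows that no move exchanges two wires of the same colour. Such wires lie in different bundles and are initially in increasing order, so the final permutation $x$ lies in ${}^IW$.

The colours in an odd gadget add up to at most $120$, and those in an even gadget to at most $376$. Among the gadgets $1,\dots,k$, at most half are even. Each of the gadgets $0$ and $k+1$ contributes at most $16$. Therefore $\sum_a\gamma_a\leqslant248k+32$.

\begin{lem}\label{lemNumber}
Let $\overline F=\prod_X\PP(V_X)$, where $X$ runs over all bundles. The Euler class $e$ is the pull-back of a class $\bar e$ of top degree on $\overline F$, and $\int_{\overline F}\bar e=p$.
\end{lem}
\begin{proof}
For a bundle with two wires, $c_1(\mathcal Q)=-c_1(\mathcal L)$ is the class of a point on $\PP^1$. For a bundle with one wire both classes vanish. The bundles $C_t$ occur only on the right in tangencies, so they contribute only the hyperplane class of $\PP(V_{C_t})$. Thus $e$ is pulled back from $\overline F$. There are $\sum_t(6+\varepsilon_t)+2k$ tangencies, and this number is $\dim\overline F$.

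Denote the hyperplane class of each factor by the corresponding lower case letter. The moves within gadget $t$ contribute
\[ (y+y')(x+x')(x'+c)(x+x'')(x''+c)(z+c)(y'+c)^{\varepsilon_t}. \]
Integrating over the factors $\PP(V_{X'})$ and $\PP(V_{X''})$ gives
\[ (y+y')(x+c)^2(z+c)(y'+c)^{\varepsilon_t}. \]
Integrating over $\PP(V_C)=\PP^{2+\varepsilon_t}$ then gives $(y+y')(z+2x+\varepsilon_ty')$.

The pairs \eqref{eqPairs} contribute $x_1z_k\prod_{t<k}(y_t'+y_{t+1})(z_t+x_{t+1})$. The sum of the two point classes on $\PP^1\times\PP^1$ is the class of the diagonal. We may therefore identify all $y_t$ and $y_t'$ with a single class $y$, and $x_{t+1}$ with $z_t$ for $1\leqslant t<k$. Writing $z_0$ for $x_1$, we obtain
\[ \int_{\overline F}\bar e=\int_{(\PP^1)^{k+2}}z_0\,z_k\prod_{t=1}^k(z_t+2z_{t-1}+\varepsilon_ty). \]
This is the coefficient of $yz_0\cdots z_k$. Suppose that $y$ is taken from the factor with index $t$. Since $z_0$ is already present, the factors with $j<t$ must contribute $z_j$. The factors with $j>t$ must then contribute $2z_{j-1}$. The total is $\sum_t\varepsilon_t2^{k-t}=p$.
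\end{proof}

\begin{proof}[Proof of Theorem \ref{thmColour}]
The ring $H^*(F;\Z)$ is a free module over $H^*(\overline F;\Z)$. By Lemma \ref{lemNumber}, $e$ is non-zero over $\Q$ and vanishes modulo $p$. Proposition \ref{propGeom} gives $w>x$ with $\pre m_{x,w}\neq0$. Since $x\in{}^IW$, Proposition \ref{propBasic} shows that $w\in{}^IW$.
\end{proof}

\subsection{Main Results}

\begin{thm}[Failure in logarithmic weight]\label{thmJames}
Let $p>200$ be a prime with $k$ binary digits.
\begin{enumerate}
\item[(i)] For some $r\leqslant248k+32$ there are partitions $\lambda,\mu$ of $pr$ with $d_{\lambda\mu}>d^0_{\lambda\mu}$. Both have empty $p$-core, at most $16k+2$ parts, and largest part at most $31p$.
\item[(ii)] For every $n\geqslant p(248k+63)$ there are partitions $\lambda,\mu$ of $n$ with $d_{\lambda\mu}>d^0_{\lambda\mu}$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $N$, $\gamma$, $x$ and $w$ from Theorem \ref{thmColour}, and put $r=\sum_a\gamma_a$. As $p>200$, we have $N+1\leqslant16k+3<p$. Index the coordinates of $\Z^N$ by the wires, in decreasing order of the numbers $N-a+p\gamma_a$. For $y\in S_N$ define $\beta(y)\in\Z^N$ by
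\[ \beta(y)_a=N-y^{-1}(a)+p\gamma_a. \]
On an abacus with $p$ runners, the wire $a$ is a bead in row $\gamma_a$, and its runner records its position in $y$. The vector $\beta(1)$ is strictly decreasing. Since $N<p$, the vector $\beta(y)$ is strictly decreasing if and only if $y$ preserves the order of the wires of each colour, that is, if and only if $y\in{}^IW$.

The coordinates of $\beta(1)$ have distinct residues modulo $p$. So $\beta(1)=u\beta_0$ for unique $u\in W_a$ and $\beta_0$ in the interior of the fundamental alcove. Every vector in the orbit $W_a\beta_0$ has the residues $0,\dots,N-1$, each once. For $1\leqslant i<N$, let $\sigma_i$ be the operation on this orbit that lowers the coordinate with residue $N-i$ by one and raises the coordinate with residue $N-i-1$ by one. It reflects each vector in a wall of its alcove, and it commutes with $W_a$. Hence it is given by right multiplication by a simple reflection of $W_a$. These $N-1$ simple reflections generate a standard parabolic subgroup $W_J\cong S_N$. We have $\sigma_i\beta(y)=\beta(ys_i)$, and therefore
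\[ \beta(y)=uy\beta_0\qquad\text{for all }y\in S_N=W_J. \]

We claim that $u$ is minimal in $uW_J$. If $\gamma_i=\gamma_{i+1}$, then $\sigma_i$ moves $\beta(1)$ out of the dominant chamber. If $\delta=\gamma_{i+1}-\gamma_i>0$, then $\sigma_i$ changes the difference $\beta_{i+1}-\beta_i$ from $\delta p-1$ to $\delta p+1$. In both cases we cross a wall away from the fundamental alcove. So $\ell(us_i)>\ell(u)$ for all $i$, which proves the claim. Lemma \ref{lemCoset} now gives
\[ \pre m_{ux,uw}=\pre m_{x,w}\neq0. \]

Put $\lambda=\beta(x)-\rho$ and $\mu=\beta(w)-\rho$. The vectors $\beta(x)$ and $\beta(w)$ are strictly decreasing and non-negative, so $\lambda$ and $\mu$ are partitions with at most $N$ parts. Each has size $p\sum_a\gamma_a=pr$ and largest part at most $31p$. Their $p$-cores are empty, because each of the runners $0,\dots,N-1$ carries exactly one bead. Corollary \ref{corDec} gives $d_{\lambda\mu}>d^0_{\lambda\mu}$, which is (i).

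For (ii), add to $\lambda$ and $\mu$ a first row of length $n-pr\geqslant31p$. The new partitions have fewer than $p$ parts, so they are $p$-regular and the row removal theorem applies.
\end{proof}

We have $248k+63\leqslant250\log_2(4p)$ for all $p$, and $248k+63<p$ for $p>3039$. This gives the bounds stated in the abstract and the introduction.

\begin{remark}
Andersen \cite{An} conjectured that a tilting module $T(\mu)$ has the character of its quantum analogue whenever $\langle\mu+\rho,\alpha_0^\vee\rangle<p^2$, where $\alpha_0^\vee$ is the highest coroot. The weight $\mu$ in the proof violates this, and it satisfies $\langle\mu+\rho,\alpha_0^\vee\rangle<32p$. So if the rank is allowed to vary, the conjecture remains false with $32p$ in place of $p^2$, for every $p>200$.
\end{remark}

We turn to cells. Recall that two permutations lie in the same right cell if and only if they have the same Robinson--Schensted $P$-symbol. By \cite[Theorem 4.33]{Je}, the right $p$-cells of $S_n$ are the same sets.

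\begin{thm}[Torsion in cells with boundedly many rows]\label{thmCells}
Let $p$ be a prime with $k$ binary digits. There are $n\leqslant497(16k+2)$ and $x'<w'$ in $S_n$ with $\pre m_{x',w'}\neq0$. The elements $x'$ and $w'$ have the same $P$-symbol, and it has at most $32$ rows.
\end{thm}
\begin{proof}
Take $N$, $\gamma$, $x$ and $w$ from Theorem \ref{thmColour}. To $y\in{}^IW$ attach the word
\[ \omega(y)=\gamma_{y(1)}\cdots\gamma_{y(N)}\;30^{N}\,29^{2N}\cdots1^{30N}\,0^{31N} \]
of length $n=497N$, where exponents denote repetition. Let $y'\in S_n$ be its standardization, in which equal letters are numbered from left to right. Let $u$ be the standardization of $\omega(1)$. Its first $N$ entries increase, so $u$ is minimal in $uS_N$. Moreover $y'=uy$, because $y$ lists the wires of each colour in increasing order. Lemma \ref{lemCoset} gives $\pre m_{x',w'}=\pre m_{x,w}\neq0$.

Every final segment of $\omega(y)$ contains at least as many letters $c$ as letters $c+1$, for each $c\geqslant0$. The insertion tableau of such a word has only the letter $c$ in row $c+1$. It therefore depends only on the content of the word, and it has at most $32$ rows. The words $\omega(x)$ and $\omega(w)$ have the same content, and insertion commutes with standardization. So $x'$ and $w'$ have the same $P$-symbol.
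\end{proof}

In the terminology of \cite[\S4.3]{LM}, the Kazhdan--Lusztig basis and the $p$-Kazhdan--Lusztig basis of the corresponding Specht module are different.

\subsection{An example: finite type $A_7$ for $p=2$}

We illustrate Proposition \ref{propGeom} with the diagram formed by the bundles $X,X',X'',C$ of a gadget, where $C$ is now given two wires. The bundles are
\[ X_1=\{1,2\},\quad X_2=\{3,4\},\quad X_3=\{5,6\},\quad X_4=\{7,8\}, \]
in this order. The moves are the tangencies $(X_1,X_2)$ and $(X_3,X_4)$, the crossing of $X_2$ and $X_3$, and the tangencies $(X_1,X_3)$ and $(X_2,X_4)$. The final permutation is $x=21654387$. The fibre is $(\PP^1)^4$, with point classes $x_1,\dots,x_4$, and
\[ e=(x_1+x_2)(x_3+x_4)(x_1+x_3)(x_2+x_4)=2\,x_1x_2x_3x_4. \]
Hence ${}^2m_{x,w}\neq0$ for some $w\in S_8$ with $w>x$. This agrees with Braden's example of $2$-torsion (see the appendix to \cite{WB}): the Schubert variety of $w=62845173$ has the Kashiwara--Saito singularity along the cell of $x$.

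\begin{thebibliography}{GLTV26}
\bibitem[And98]{An} H.~H.~Andersen, \emph{Tilting modules for algebraic groups}, in: Algebraic groups and their representations, Kluwer, 1998, 25--42.
\bibitem[Ari96]{Ar} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996), 789--808.
\bibitem[BT26]{BT} J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, arXiv:2609.31781.
\bibitem[Don98]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.
\bibitem[Erd94]{Er} K.~Erdmann, \emph{Symmetric groups and quasi-hereditary algebras}, in: Finite-dimensional algebras and related topics, Kluwer, 1994, 123--161.
\bibitem[GLTV26]{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Webs and exponentially large mu-coefficients}, arXiv:2610.34982.
\bibitem[GW99]{GW} F.~Goodman and H.~Wenzl, \emph{Crystal bases of quantum affine algebras and affine Kazhdan--Lusztig polynomials}, Int. Math. Res. Not. (1999), 251--275.
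\bibitem[Jam81]{Ja81} G.~James, \emph{On the decomposition matrices of the symmetric groups III}, J. Algebra 71 (1981), 115--122.
\bibitem[Jam90]{Ja90} G.~James, \emph{The decomposition matrices of $GL_n(q)$ for $n\leqslant10$}, Proc. London Math. Soc. 60 (1990), 225--265.
\bibitem[Jen20]{Je} L.~T.~Jensen, \emph{The ABC of $p$-cells}, Selecta Math. 26 (2020), Paper 28.
\bibitem[JP25]{JP} L.~T.~Jensen and L.~Patimo, \emph{On the induction of $p$-cells}, Transform. Groups 30 (2025).
\bibitem[JW17]{JW} L.~T.~Jensen and G.~Williamson, \emph{The $p$-canonical basis for Hecke algebras}, Contemp. Math. 683 (2017), 333--361.
\bibitem[JMW14]{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.
\bibitem[KS97]{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.
\bibitem[LM21]{LM} M.~Lanini and P.~J.~McNamara, \emph{Singularities of Schubert varieties within a right cell}, SIGMA 17 (2021), Paper 070.
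\bibitem[RW18]{RW} S.~Riche and G.~Williamson, \emph{Tilting modules and the $p$-canonical basis}, Ast\'erisque 397 (2018).
\bibitem[Spe26]{Sp} L.~Speyer, \emph{The minimal counterexample to James's conjecture}, preprint, 2026.
\bibitem[WB12]{WB} G.~Williamson, \emph{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. 272 (2012), 697--727.
\bibitem[Wil17a]{Wi1} G.~Williamson, \emph{Schubert calculus and torsion explosion}, with a joint appendix with A.~Kontorovich and P.~J.~McNamara, J. Amer. Math. Soc. 30 (2017), 1023--1046.
\bibitem[Wil17b]{Wi2} G.~Williamson, \emph{On torsion in the intersection cohomology of Schubert varieties}, J. Algebra 475 (2017), 207--228.
\end{thebibliography}

\end{document}
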